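# Applying black hole perturbation theory to nonlinear initial data at every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The late stages of a numerically generated black hole spacetime can be evolved with linear equations once perturbations have been extracted from the nonlinear data. The usual extraction is invariant, and accurate, only to first order. We give a procedure that starts from a single vacuum data set near a slice of the Kerr spacetime, is exactly covariant, and reaches any prescribed order. With the time flow defined by the curvature, the Einstein equations imply two homogeneous Teukolsky equations and a formula for the time derivative of the metric. We prove that $p$ rounds of linear evolution and time integration give the metric, over any fixed time, with error $O(\delta^{p+1})$. Here $\delta$ is an invariant computed on the initial slice. If the slice reaches a smooth null infinity, the same bound holds for the waveform there. The extraction is carried out in closed form for the Misner data.

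## I. INTRODUCTION

The gravitational waves from a black hole merger end with the ringing of a single, slightly distorted hole. It is natural to stop a nonlinear computation when this stage is reached, and to hand the three-metric $\gamma_{ij}$ and extrinsic curvature $K_{ij}$ to perturbation theory. For holes that start close together, the handover can even be made on the initial slice [1].

Abrahams and Price [2] made this into a general method. On a slice of nearly constant Schwarzschild time, in nearly Schwarzschild coordinates, they formed Moncrief's variables from the nonlinear data and evolved them linearly. For a distortion of size $\epsilon$, the waveform has errors of order $\epsilon^2$, and it depends on the coordinates at that order. They stressed that linearized results also depend on the choice of expansion parameter, for which there was no a priori criterion. Their "forced linearization" recovers the linear part of marginal data, but it needs a family of data sets.

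The method has since been extended in several directions. Cauchy data for the Teukolsky equation [3] were expressed in terms of $\gamma_{ij}$ and $K_{ij}$ [4]. The Lazarus project applied this to rotating remnants [5], eventually with a frame fixed by the curvature [6]. These remain first-order procedures. Second-order theory has been developed for both Schwarzschild [7] and Kerr [8] holes. Green, Hollands and Zimmerman [9] reduced every order to Teukolsky and transport equations, and Hollands and Toomani [10] extended that reduction to the Cauchy problem (see also [11]). These schemes produce the coefficients in an expansion of a family of metrics about a given Kerr metric. A numerical slice comes with neither the family nor the Kerr metric.

We show here that both can be dispensed with. The Weyl tensor defines a vector field $T$, which in the Kerr spacetime is the stationary Killing vector. In coordinates with $T=\partial/\partial t$, the full vacuum equations imply the closed system

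$$
L[g]\,\psi=0,\qquad \partial_t g=A[g]\,\psi .
$$

Here $\psi$ is the pair of extreme Weyl scalars, $L[g]$ is a pair of Teukolsky operators, and $A[g]$ is an explicit linear operator of second order. The system is regular at the horizon and at null infinity, and each round of iteration gains one power of $\psi$. In terms of the distortion $\epsilon$, the waveform and energy errors $O(\epsilon^2)$ and $O(\epsilon^3)$ expected in [2] become proved bounds $O(\epsilon^{p+1})$ and $O(\epsilon^{p+2})$ for every $p$.

Several ingredients are known. Nonlinear forms of the Teukolsky equation appear in [12], and ours is a specialization to the frame of [6]. The construction of a Killing vector from type D curvature goes back to the Killing spinor of Walker and Penrose [13]. Bäckdahl and Valiente Kroon introduced approximate Killing spinors [14], and Bäckdahl [15] has built a background-free nonlinear formalism on one that obeys a wave equation. Our Eq. (12) is the tensor form of an identity used there. The equation for $\partial_t g$ is a nonlinear counterpart of the linearized identity of Aksteiner, Andersson and Bäckdahl [16], which has been used for metric reconstruction [10,17]. A different nonlinear gauge adapted to Kerr is given in [18]. What is new, to our knowledge, is the closed system, the covariant iteration from one data set, and the error bound in terms of the radiative data alone.

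The result is asymptotic. We do not claim convergence as $p\to\infty$, and we do not evaluate the constants. Unlike the stability theorems [19], which address a different question, our estimates are for a fixed time interval. Each order uses more derivatives of the data, and we report no numerical tests.

In Sec. II we derive the exact system and prove the error bounds. In Sec. III we give the steps for extracting the required quantities from $\gamma_{ij}$ and $K_{ij}$. In Sec. IV we apply them to the Misner data.

## II. INITIAL DATA AS KERR PERTURBATIONS

We use the spinor and Geroch-Held-Penrose (GHP) notation of [20], with signature $(+---)$ and $G=c=1$. The physical vacuum metric is $\tilde g$, and we work with $g=\Omega^2\tilde g$ so that future null infinity $\mathscr I$ can be included. At finite radius one may set $\Omega=1$ throughout. The rescaled Weyl spinor $\phi_{ABCD}=\Omega^{-1}\Psi_{ABCD}$ satisfies

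$$
\nabla^{AA'}\phi_{ABCD}=0 . \tag{1}
$$

### A. Choice of frame and time flow

In the Kerr spacetime the map $X_{AB}\mapsto\phi_{AB}{}^{CD}X_{CD}$ has eigenvalues $-2\phi_2,\phi_2,\phi_2$, with $\phi_2\ne0$ even on $\mathscr I$. In a nearby spacetime the eigenvalue of largest modulus is therefore simple. Since the map is symmetric, the corresponding eigenspinor is non-null, and is proportional to $o_{(A}\iota_{B)}$ for a normalized dyad. In this dyad

$$
\phi_1=\phi_3=0 .
$$

This is the quasi-Kinnersley frame [6]. Up to a boost and a spin, its tetrad $(l,n,m,\bar m)$ depends smoothly on the metric and on $\phi_{ABCD}$ at each point. We take $l$ to be outgoing.

The GHP derivative $\Theta_a$ has components $(\text{þ},\eth,\eth',\text{þ}')$ along $(l,m,\bar m,n)$. It acts on the dyad by

$$
\Theta_a o_A=-\Gamma_a\iota_A,\qquad \Theta_a\iota_A=-\Gamma'_a o_A , \tag{2}
$$

where $\Gamma_a$ has components $(\kappa,\sigma,\rho,\tau)$ and $\Gamma'_a$ has components $(\tau',\rho',\sigma',\kappa')$. The five dyad components of $\nabla_a\phi_{BCDE}$ are then

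$$
\Theta_a\phi_0,\quad 3\phi_2\Gamma_a+\phi_0\Gamma'_a,\quad \nabla_a\phi_2,\quad \phi_4\Gamma_a+3\phi_2\Gamma'_a,\quad \Theta_a\phi_4 . \tag{3}
$$

Equation (1) says that $\nabla_{AA'}\phi_{BCDE}$ is symmetric in its unprimed indices. By (3), this amounts to

$$
3\sigma\phi_2=(\text{þ}'-\rho')\phi_0,\qquad 3\kappa\phi_2=(\eth'-\tau')\phi_0, \tag{4}
$$

$$
(\text{þ}-3\rho)\phi_2=\sigma'\phi_0,\qquad (\eth-3\tau)\phi_2=\kappa'\phi_0, \tag{5}
$$

together with the primed equations, in which $\phi_0$ is replaced by $\phi_4$.

Apply $\text{þ}-4\rho-\bar\rho$ to the first of (4), apply $\eth-4\tau-\bar\tau'$ to the second, and subtract. The left sides give

$$
3\phi_2\big[(\text{þ}-\rho-\bar\rho)\sigma-(\eth-\tau-\bar\tau')\kappa\big]+3\sigma(\text{þ}-3\rho)\phi_2-3\kappa(\eth-3\tau)\phi_2 .
$$

The square bracket equals $\Psi_0=\Omega\phi_0$, by a Ricci identity that holds for any metric. Using (5) in the other terms, we find

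$$
\big[(\text{þ}-4\rho-\bar\rho)(\text{þ}'-\rho')-(\eth-4\tau-\bar\tau')(\eth'-\tau')-3\Omega\phi_2-3(\sigma\sigma'-\kappa\kappa')\big]\phi_0=0 . \tag{6}
$$

No term has been dropped. We write (6) and its primed version as $L[g]\psi=0$, with $\psi=(\phi_0,\phi_4)$. The principal part of $L[g]$ is $\frac12g^{ab}\partial_a\partial_b$.

We next need an equation for the metric. Fix a constant $M>0$, which will set the unit of time, and define

$$
\zeta=(-M/\phi_2)^{1/3},\qquad k_{AB}=2\zeta\,o_{(A}\iota_{B)},\qquad Y_{ab}=k_{AB}\varepsilon_{A'B'} . \tag{7}
$$

The cube root is fixed by continuity from the Kerr spacetime of mass $M$, where the physical value is $\tilde\zeta=r-ia\cos\theta$. From (2),

$$
\nabla_ck_{AB}=2(\nabla_c\zeta)\,o_{(A}\iota_{B)}-2\zeta\Gamma_c\,\iota_A\iota_B-2\zeta\Gamma'_c\,o_Ao_B . \tag{8}
$$

Let $H_{A'ABC}=\nabla_{A'(A}k_{BC)}$, and put $S_{A'}=(\kappa,\sigma)$ and $S'_{A'}=(\sigma',\kappa')$ for $A'=(0',1')$. Equations (8) and (5) give

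$$
\begin{aligned}
H_{A'000}&=-2\zeta S_{A'}, & H_{A'001}&=\frac{2\zeta\phi_0}{9\phi_2}S'_{A'},\\
H_{A'111}&=-2\zeta S'_{A'}, & H_{A'011}&=\frac{2\zeta\phi_4}{9\phi_2}S_{A'} .
\end{aligned}\tag{9}
$$

For example, $H_{0'001}=-\frac23(\text{þ}+\rho)\zeta$, while (5) gives $(\text{þ}+\rho)\zeta=-\zeta\sigma'\phi_0/(3\phi_2)$. By (4), both $S$ and $S'$ are first-order linear operators applied to $\psi$. The same is therefore true of every component of $H$, and this is the reason for the choice (7).

Under the conformal rescaling, $\tilde\zeta=\Omega^{-1}\zeta$ and $\tilde Y_{ab}=\Omega^{-3}Y_{ab}$. We define

$$
\xi^b=\tfrac13\tilde\nabla_a\tilde Y^{ab}=\tfrac13\Omega\nabla_aY^{ab}-Y^{ab}\nabla_a\Omega,\qquad T^a=\operatorname{Re}\xi^a . \tag{10}
$$

The second form shows that $T$ is smooth at $\mathscr I$, and the antisymmetry of $Y$ shows that it is tangent to $\mathscr I$. For $\Omega=1$, Eq. (8) gives

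$$
\begin{aligned}
3\,\xi\cdot l&=(\text{þ}-2\rho)\zeta, & 3\,\xi\cdot n&=-(\text{þ}'-2\rho')\zeta,\\
3\,\xi\cdot m&=(\eth-2\tau)\zeta, & 3\,\xi\cdot\bar m&=-(\eth'-2\tau')\zeta .
\end{aligned}\tag{11}
$$

In the Kerr spacetime $\xi\cdot l$, $\xi\cdot n$, $\xi\cdot m$, $\xi\cdot\bar m$ reduce to $-\zeta\rho$, $\zeta\rho'$, $-\zeta\tau$, $\zeta\tau'$. These are the components of the stationary Killing vector.

To find how the metric changes along $T$, first take $\Omega=1$. The tensor $\nabla_aY_{bc}$ is the sum of a totally antisymmetric part, the trace part $2g_{a[b}\xi_{c]}$, and $H_{abc}=H_{A'ABC}\varepsilon_{B'C'}$. With $P_{abc}=H_{(ab)c}$ we thus have

$$
\nabla_{(a}Y_{b)c}=P_{abc}+g_{ab}\xi_c-g_{c(a}\xi_{b)} .
$$

Take the divergence on $c$. The derivatives on the left may be commuted, because the Ricci tensor vanishes and $R_{c(ab)d}Y^{cd}=0$. The left side becomes $-3\nabla_{(a}\xi_{b)}$. On the right, $\nabla^c\xi_c=0$, since $\xi$ is the divergence of a two-form. Hence

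$$
\mathcal L_\xi g_{ab}=-\nabla^cP_{abc}\qquad(\Omega=1). \tag{12}
$$

Now restore $\Omega$. The operator defining $H$ is conformally covariant [20], so $\tilde P_{abc}=\Omega^{-3}P_{abc}$. Because $P$ is trace-free and $P_{(abc)}=0$, the change of connection gives

$$
\tilde\nabla^c\tilde P_{abc}=\Omega^2\big(\nabla^c\tilde P_{abc}+\Omega^{-1}\tilde P_{abc}\nabla^c\Omega\big).
$$

It follows that

$$
\Omega^2\mathcal L_T\tilde g_{ab}=\operatorname{Re}\big(2P_{abc}\nabla^c\Omega-\Omega\nabla^cP_{abc}\big)\equiv(A[g]\psi)_{ab} . \tag{13}
$$

In the definition of $A[g]$, the factors $S,S'$ in (9) are expressed through $\psi$ by (4). Everything else, including the ratios $\phi_0/\phi_2$ and $\phi_4/\phi_2$, is a coefficient computed from $g$. Thus $A[g]$ is a real-linear operator of second order, with no negative power of $\Omega$.

Finally we fix the gauge. Put $t=0$ on the initial slice $\Sigma$, take any coordinates $x^i$ there, and require

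$$
T(t)=1,\qquad T(x^i)=0,\qquad T(\Omega)=0 . \tag{14}
$$

We fix the boost of the tetrad by $l(t)=n(t)$. The phase of $m$ is chosen freely on $\Sigma$. Off $\Sigma$ we require $-\mu_am^a$ to be real and positive, where $\mu_a$ is the $t$-independent covector that equals $\bar m_a$ on $\Sigma$. Equations (6) and (13) become

$$
L[g]\,\psi=0,\qquad \partial_tg=A[g]\,\psi . \tag{15}
$$

We shall use only that the vacuum equations imply (15). The converse is not needed.

### B. An invariant expansion parameter

We now say precisely which spacetimes are considered. Take a Kerr spacetime of mass $M$ with $|a|<M$. Let $\Sigma\cong[0,1]\times S^2$ be a spacelike shell surrounding the hole, with the stationary Killing vector $\partial_t$ pointing to its future side. We treat two kinds of compact region $D$.

(a) The shell runs from a sphere of constant $r$ between the two horizons out to $\mathscr I$, and remains spacelike there after rescaling by $\Omega_K=|r-ia\cos\theta|^{-1}$. The region is $D=[0,t_*]\times\Sigma$, for any finite $t_*$.

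(b) The shell is finite and $\Omega_K=1$. The region is $D=\{0\le t\le t_*(x)\}$. Apart from $\Sigma$, it is bounded only by spacelike future boundaries, and the faces meet transversally.

Case (b) includes the constant-time slices of [2]. In neither case can a signal enter $D$ except through $\Sigma$. Let $g_K$ be the rescaled Kerr metric, and let $U$ be a compact neighborhood of $D$ in $\{t\ge0,\ \Omega_K\ge0\}$. We write $\|\cdot\|_j$ for the $C^j$ norm on $D$.

Fix integers $p\ge1$ and $k\ge5$, and put $s=k+9p+5$. Our assumption on the actual spacetime is that, in *some* coordinates in which the data slice is $t=0$, the metric $\Omega_K^2\tilde g$ is smooth on $U$ and

$$
\|\Omega_K^2\tilde g-g_K\|_{C^{s+10}(U)}\le\epsilon , \tag{16}
$$

with $\epsilon$ small. Neither these coordinates nor $g_K$ will be needed in the computation. In case (a), smoothness at $\mathscr I$ is a real restriction, and it implies that the Weyl tensor vanishes there [20]. Constants $C$ below depend only on $g_K$, $D$, $U$, $k$, $p$ and a fixed cutoff function.

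In case (b), Eq. (16) follows from an assumption on the data alone. By Cauchy stability [21], it holds whenever the data on a slightly larger shell are close enough to the Kerr data in a high Sobolev norm. The corresponding tool in case (a) is Friedrich's hyperboloidal initial value problem [22], but there we simply assume (16).

On $\Sigma$ we choose $\Omega=1/|\tilde\zeta|$ in case (a), and $\Omega=1$ in case (b). We must check that the gauge (14) exists on all of $D$.

Use $\Omega_K$ as the conformal factor for the moment. Dividing the Weyl tensor by $\Omega_K$ costs one derivative, so $\phi_{ABCD}$ is within $C\epsilon$ of its Kerr value in $C^{s+7}$. By (10), both $T-\partial_t$ and

$$
T(\Omega_K)/\Omega_K=\tfrac13\operatorname{Re}(\nabla_aY^{ab})\nabla_b\Omega_K
$$

are $O(\epsilon)$ in $C^{s+6}$. Since $T$ is tangent to $\mathscr I$, its flow from $\Sigma$ embeds $D$ in $U$, and the embedding is within $C\epsilon$ of the inclusion in $C^{s+6}$. Integration of $T(\Omega)=0$ gives $\Omega/\Omega_K=1+O(\epsilon)$ in the same norm. In the gauge (14) we therefore have

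$$
\|g-g_K\|_{s+5}\le C\epsilon . \tag{17}
$$

The number $\epsilon$ is a poor measure of distortion, since it includes coordinate effects and any mismatch of mass and spin. We use instead

$$
\delta=\|\psi\|_{C^s(\Sigma)}+\|\partial_t\psi\|_{C^{s-1}(\Sigma)} . \tag{18}
$$

With the norms formed from the induced metric and connections, $\delta$ is an invariant of the data. By (17), these norms are uniformly equivalent to coordinate norms, and $\delta\le C\epsilon$. For a slice of any Kerr spacetime, in any coordinates, $\delta=0$.

### C. Treating nonlinear evolution as a sequence of linear problems

Our approximate metrics will not solve the Einstein equations exactly, so $L[h]$ and $A[h]$ must be defined for every metric $h$ near $g_K$. The fields $\Omega(x)$ and $\mu_a(x)$ are held fixed. In case (b) we let $W[h]$ be the Weyl tensor $C_{abcd}[h]$.

In case (a) that tensor need not vanish on $\mathscr I$. Near $\mathscr I$ we use coordinates $(t,\Omega,y^A)$, with $y^A$ constant along the gradient lines of $\Omega$ in $\Sigma$. Let $\chi(\Omega)$ be a cutoff supported in this neighborhood and equal to one near $\Omega=0$. We define $W[h]$ as the part of

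$$
\Omega^{-1}\big\{C_{abcd}[h](t,\Omega,y)-\chi(\Omega)\,C_{abcd}[h](t,0,y)\big\} \tag{19}
$$

that is trace-free with respect to $h$. For the true metric, this is the rescaled Weyl tensor. For any $h$ it is smooth, with the loss of one derivative, because $[f(\Omega)-f(0)]/\Omega=\int_0^1f'(z\Omega)\,dz$.

We compute the frame and the $\phi_j$ from $h$ and $W[h]$, and insert them in (6) and (13). The frame uses three derivatives of $h$, and the coefficients of the operators use at most two more. All the algebraic operations are smooth near the Kerr values. Thus, for $h,h'$ near $g_K$ in $C^5$ and bounded in $C^{j+5}$,

$$
\|L[h]-L[h']\|_j+\|A[h]-A[h']\|_j\le C\|h-h'\|_{j+5}, \tag{20}
$$

where the norms on the left are those of the coefficients.

Let $g^{(0)}$ be the $t$-independent metric that agrees with $g$ at $t=0$. As a background we take any smooth $t$-independent metric $b$, with $\mathscr I$ null in case (a), and put

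$$
\eta=\|b-g^{(0)}\|_s .
$$

Two choices are of interest.

The first is $b=g^{(0)}$, for which $\eta=0$. It is allowed because $g^{ab}\nabla_a\Omega\nabla_b\Omega$ vanishes on $\mathscr I$ at $t=0$. It requires no fitting of a mass, a spin or coordinates.

The second is $b=\Omega^2\tilde b$, where $\tilde b$ is a Kerr metric fitted to the data, with its stationary Killing vector along $\partial_t$. Fits with $\eta\le C\epsilon$ exist by (17). By conformal covariance [23], $L[b]$ is then the usual separable Teukolsky operator, up to a change of coordinates and rescalings.

Starting from $g^{(0)}$ and $\psi^{(0)}=0$, we solve for $i=1,\dots,p$

$$
L[b]\,\psi^{(i)}=\big(L[b]-L[g^{(i-1)}]\big)\psi^{(i-1)}, \tag{21}
$$

$$
g^{(i)}(t,x)=g^{(0)}(x)+\int_0^t\big(A[g^{(i-1)}]\psi^{(i)}\big)(t',x)\,dt' . \tag{22}
$$

Each $\psi^{(i)}$ with $i\ge1$ is given the full nonlinear Cauchy data $\psi,\partial_t\psi$ on $\Sigma$. The first round is a homogeneous linear evolution, and every later round inverts the same operator. Our main result is the following.

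*There are constants $\epsilon_0>0$ and $C$ such that, if (16) holds and $\epsilon+\eta\le\epsilon_0$, the iterates exist on $D$ and*

$$
\|\psi^{(p)}-\psi\|_k+\|g^{(p)}-g\|_k\le C\,\delta\,(\delta+\eta)^p . \tag{23}
$$

*For $b=g^{(0)}$ the bound is $C\delta^{p+1}$, and each iterate is exactly covariant under changes of the coordinates on $\Sigma$.*

To prove this we first record a linear estimate. Let $h$ be either $g$ or $b$. For smooth $f$ and smooth Cauchy data, the equation $L[h]v=f$ has a unique smooth solution on $D$, and

$$
\|v\|_j\le C\big(\|v\|_{C^{j+3}(\Sigma)}+\|\partial_tv\|_{C^{j+2}(\Sigma)}+\|f\|_{j+2}\big), \tag{24}
$$

where $C$ depends on a bound for $\|h\|_{j+7}$.

This is the standard energy estimate for a wave equation [21], and only the boundary needs comment. Differentiate the equation up to $j+2$ times, and use the scalar-field energy current associated with the timelike vector $\nabla^at$. Every face of $D$ other than $\Sigma$ is a spacelike or null future boundary for $h$. For the spacelike faces this follows from closeness to $g_K$, and for $\mathscr I$ it holds exactly. The outgoing fluxes are therefore nonnegative and can be dropped.

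Gronwall's inequality then bounds $v$ in $H^{j+3}(D)$, which embeds in $C^j(D)$. The higher time derivatives in the initial energy are found from the equation. For existence, extend the coefficients and data to a spacetime with closed spacelike slices, solve there, and restrict to $D$.

We apply (24) first to the true solution. The first of Eqs. (15) is homogeneous, and the second can be integrated in $t$, so

$$
\|\psi\|_{s-3}\le C\delta,\qquad \|g-g^{(0)}\|_{s-5}\le C\delta . \tag{25}
$$

This is the step at which $\delta$ replaces $\epsilon$. Define

$$
e_i(j)=\|\psi^{(i)}-\psi\|_j+\|g^{(i)}-g\|_j .
$$

We show by induction on $i$ that

$$
e_i\big(k+9(p-i)\big)\le C\delta(\delta+\eta)^i . \tag{26}
$$

For $i=0$ this is (25). Suppose it holds for $i-1$, and put $j=k+9(p-i)$. For small $\epsilon_0$, the metric $g^{(i-1)}$ lies in the neighborhood where (20) applies, so the next iterate exists. We also have

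$$
\|b-g^{(i-1)}\|_{j+9}\le\eta+C\delta .
$$

The true field satisfies $L[b]\psi=(L[b]-L[g])\psi$. Subtracting this from (21) gives

$$
L[b]\big(\psi^{(i)}-\psi\big)=\big(L[b]-L[g^{(i-1)}]\big)\big(\psi^{(i-1)}-\psi\big)+\big(L[g]-L[g^{(i-1)}]\big)\psi ,
$$

with zero Cauchy data. By (20) and (25), the right side is bounded in $C^{j+4}$ by $C(\delta+\eta)\,e_{i-1}(j+9)$. Hence, by (24),

$$
\|\psi^{(i)}-\psi\|_{j+2}\le C(\delta+\eta)\,e_{i-1}(j+9). \tag{27}
$$

The metric error vanishes at $t=0$ and obeys

$$
\partial_t\big(g^{(i)}-g\big)=A[g^{(i-1)}]\big(\psi^{(i)}-\psi\big)+\big(A[g^{(i-1)}]-A[g]\big)\psi .
$$

Integration gives

$$
\|g^{(i)}-g\|_j\le C\|\psi^{(i)}-\psi\|_{j+2}+C\delta\,e_{i-1}(j+5). \tag{28}
$$

Equations (27) and (28) yield $e_i(j)\le C(\delta+\eta)\,e_{i-1}(j+9)$. This proves (26), and with it (23).

For covariance, note that every step with $b=g^{(0)}$, including (19), is defined by the geometry of the data. A change of coordinates on $\Sigma$, of any size, acts through (14) as a $t$-independent transformation of $D$. It carries the equations and their data into those of the transformed problem. By uniqueness it does the same for the iterates. A change in the initial phase of $m$ likewise multiplies the components of $\psi^{(i)}$ by their spin factors and leaves $g^{(i)}$ unchanged. This completes the proof.

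No family of data sets has been introduced, so the reparameterization ambiguity discussed in [2] does not arise. With a fitted Kerr background, the error of the fit is removed order by order along with the nonlinearity. If the data are exactly Kerr, the computed $\psi^{(p)}$ vanishes even when the fit is imperfect.

### D. Calculating radiated energy at null infinity

In case (a) the gauge (14) is not a Bondi gauge, so $\phi_4$ is not yet the asymptotic waveform. The conversion requires only ordinary differential equations along $\mathscr I$.

The generators of $\mathscr I$ are tangent to $N^a=-\nabla^a\Omega$, and on $\mathscr I$ the vacuum equations give $\nabla_a\nabla_b\Omega=\frac14g_{ab}\Box\Omega$. On the initial cut, choose $\omega_0$ so that $-\omega_0^2g$ induces a unit sphere metric, with complex null dyad $q^A$. This is the choice of an asymptotic Lorentz frame. From each point $y$ of the cut, solve

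$$
\frac{dX}{du}=\frac{N(X)}{\omega},\qquad \frac{d\omega}{du}=\tfrac14\Box\Omega(X),\qquad X(0,y)=y,\quad\omega(0,y)=\omega_0(y). \tag{29}
$$

Since $\mathcal L_Ng=-\frac12(\Box\Omega)g$ on $\mathscr I$, the metric induced by $\omega^2g$ is constant along the generators. Thus $(u,y)$ are Bondi coordinates, and the limit of $r\Psi_4$ in the Bondi frame is

$$
\Psi_4^0=\omega\,W\big(\partial_uX,\ \bar q^A\partial_AX,\ \partial_uX,\ \bar q^B\partial_BX\big). \tag{30}
$$

The news $\mathcal N$ and the energy radiated up to time $u_1$ satisfy [20]

$$
\partial_u\mathcal N=\Psi_4^0,\qquad \eth\mathcal N=\Psi_3^0,\qquad E=\frac1{4\pi}\int_0^{u_1}\!du\oint|\mathcal N|^2\,dS . \tag{31}
$$

On the sphere, $\eth$ has a bounded left inverse on fields of spin weight $-2$. The second equation therefore determines the initial news exactly from the data.

Define $\Psi_4^{0(p)}$ by using $g^{(p)}$ and $W[g^{(p)}]$ in (29) and (30), with the $\partial_\Omega$ component of $N$ discarded. That component vanishes for the true metric. Define $E^{(p)}$ by integrating $\Psi_4^{0(p)}$ from the exact initial news.

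Take $u_1$ so that the true curves (29) stay a fixed distance below $t=t_*$. Constants may now also depend on this distance, on $u_1$, and on a $C^2$ bound for $\ln\omega_0$.

The true and approximate versions of (29) have the same initial values, since $g^{(p)}=g$ on $\Sigma$. By (23) with $k=5$, their coefficients, and the two tensors $W$, differ by $O(\delta(\delta+\eta)^p)$ in $C^2$. Gronwall's inequality, applied to (29) and its first derivatives in $y$, gives the same bound for the differences of $X$ and of $\omega$ in $C^1$. Substituting in (30), and using the triangle inequality in $L^2$ for the news, we obtain

$$
\sup\big|\Psi_4^{0(p)}-\Psi_4^0\big|+\Big|\sqrt{E^{(p)}}-\sqrt E\Big|\le C\,\delta\,(\delta+\eta)^p . \tag{32}
$$

In the Kerr spacetime $N$ is a repeated principal null direction, so $\Psi_3^0=\Psi_4^0=0$. Equations (17) and (31) then give $\sqrt E\le C\epsilon$. Consequently

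$$
|E^{(p)}-E|\le C\,\epsilon\,\delta\,(\delta+\eta)^p , \tag{33}
$$

which is $O(\epsilon^{p+2})$ whenever $\eta=O(\epsilon)$.

## III. EXTRACTION OF CAUCHY DATA FROM A NUMERICAL SLICE

The iteration needs $g^{(0)}$, $\psi$ and $\partial_t\psi$ on $\Sigma$. We now show how to find them from $\gamma_{ij}$ and $K_{ij}$ by algebra and differentiation alone. The coordinates are arbitrary. We work with physical quantities, drop the tildes, and denote the future unit normal by $\nu^a$.

The Gauss-Codazzi equations give the Weyl tensor on $\Sigma$ [4]. Its electric and magnetic parts are

$$
E_{ij}=R_{ij}+KK_{ij}-K_{ik}K^k{}_j,\qquad B_{ij}=\epsilon_i{}^{kl}D_kK_{lj}, \tag{34}
$$

where $D_i$ and $R_{ij}$ belong to $\gamma_{ij}$, and the sign of $B_{ij}$ is tied to the orientation. A $3\times3$ eigenvalue problem at each point then gives the frame [6]. We fix its boost by $\nu\cdot l=\nu\cdot n$, and read off $\Psi_0$, $\Psi_2$, $\Psi_4$ and $\zeta$.

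The Bianchi identity expresses the normal derivative of the Weyl tensor through its tangential derivatives, so $\nabla_a\Psi_{BCDE}$ is known on $\Sigma$. By (3), three of its components are $\Theta_a\Psi_0$, $\nabla_a\Psi_2$ and $\Theta_a\Psi_4$. Calling the $0001$ and $0111$ components $Z_a$ and $Z'_a$, we also have

$$
\Gamma_a=\frac{3\Psi_2Z_a-\Psi_0Z'_a}{9\Psi_2^2-\Psi_0\Psi_4},\qquad
\Gamma'_a=\frac{3\Psi_2Z'_a-\Psi_4Z_a}{9\Psi_2^2-\Psi_0\Psi_4}. \tag{35}
$$

The denominator is nonzero near Kerr. Equation (11) now gives $T$, and the decomposition $T=\alpha\nu+\beta$ defines a lapse and a shift. The lapse and shift of the simulation that produced the data play no role. The starting metric is

$$
g^{(0)}=\Omega^2\big[\alpha^2dt^2-\gamma_{ij}(dx^i+\beta^idt)(dx^j+\beta^jdt)\big], \tag{36}
$$

with $\Omega=1/|\zeta|$ in case (a) and $\Omega=1$ in case (b).

The time derivative of $\psi$ involves the rate $\varpi$ at which the dyad is boosted and rotated along $T$. It is defined by

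$$
\nabla_To_A=\varpi\,o_A-(T\cdot\Gamma)\,\iota_A,\qquad
\nabla_T\iota_A=-\varpi\,\iota_A-(T\cdot\Gamma')\,o_A .
$$

Differentiating the tetrad conditions stated after (14) gives, on $\Sigma$,

$$
\nu_a\big(\nabla_T(l-n)-\nabla_{l-n}T\big)^a=0,\qquad
\operatorname{Im}\,\bar m_a\big(\nabla_Tm-\nabla_mT\big)^a=0 . \tag{37}
$$

In the first equation $\operatorname{Re}\varpi$ appears with coefficient $4\,\nu\cdot l$. In the second, $\operatorname{Im}\varpi$ appears with coefficient $-2$.

All the other terms in (37) are known. Indeed $T$ is algebraic in the Weyl tensor and its first covariant derivative, so $\nabla T$ requires only the second derivative. That follows on $\Sigma$ from differentiating the Bianchi identity and commuting derivatives. Thus (37) determines $\varpi$, and the Cauchy data are

$$
\begin{aligned}
\phi_0&=\Omega^{-3}\Psi_0, & \partial_t\phi_0&=\Omega^{-3}\big(T^a\Theta_a\Psi_0+4\varpi\Psi_0\big),\\
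\phi_4&=\Omega^{-3}\Psi_4, & \partial_t\phi_4&=\Omega^{-3}\big(T^a\Theta_a\Psi_4-4\varpi\Psi_4\big).
\end{aligned}\tag{38}
$$

In case (a) these extend smoothly to $\mathscr I$, by Sec. II B.

Equations (34)–(38) involve no approximation, so one extraction serves for every order. They also give $\delta$ before any evolution is done.

## IV. EXAMPLE OF INVARIANT EXTRACTION

We illustrate the extraction with the example used in [2], Misner's data for two momentarily stationary holes [24]. Here $K_{ij}=0$ and $\gamma_{ij}=\Phi^4\delta_{ij}$. In terms of the flat radius $R$ [1],

$$
\Phi=1+\frac M{2R}+2\sum_{\ell=2,4,\dots}\kappa_\ell\Big(\frac MR\Big)^{\ell+1}P_\ell(\cos\theta), \tag{39}
$$

$$
\kappa_\ell=\frac{1}{(4\Sigma_1)^{\ell+1}}\sum_{j=1}^\infty\frac{\coth^\ell j\mu_0}{\sinh j\mu_0},\qquad
\Sigma_1=\sum_{j=1}^\infty\frac1{\sinh j\mu_0},
$$

where $\mu_0$ measures the separation. We take a finite shell in $R>M/2$ and a region of type (b).

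Since $K_{ij}=0$, the magnetic part vanishes and $E_{ij}=R_{ij}$. The scalar curvature also vanishes, so with $F=\Phi^{-2}$ the orthonormal components are

$$
E_{\hat\imath\hat\jmath}=F\big(\partial_i\partial_jF-\tfrac13\delta_{ij}\,\partial_k\partial_kF\big). \tag{40}
$$

The azimuthal unit vector $e_3$ is an eigenvector, with eigenvalue $\lambda_3=E_{\hat\varphi\hat\varphi}$. The other eigenvalues are

$$
\lambda_{1,2}=\tfrac12\big(E_{\hat R\hat R}+E_{\hat\theta\hat\theta}\big)\mp\tfrac12\sqrt{\big(E_{\hat R\hat R}-E_{\hat\theta\hat\theta}\big)^2+4E_{\hat R\hat\theta}^2}\ .
$$

Let $e_1$, pointing outward, and $e_2$ be their unit eigenvectors. The tetrad is $l,n=(\nu\pm e_1)/\sqrt2$ and $m=(e_2+ie_3)/\sqrt2$. In it

$$
\Psi_2=\tfrac12\lambda_1,\qquad \Psi_0=\Psi_4=\tfrac12(\lambda_2-\lambda_3),\qquad \zeta=(-2M/\lambda_1)^{1/3}. \tag{41}
$$

Time reflection symmetry makes $T$ normal to the slice. We have $\rho=-\rho'=-D_ie_1^i/(2\sqrt2)$, so (11) gives

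$$
\alpha=\tfrac13D_i(\zeta e_1^i),\qquad \beta^i=0 . \tag{42}
$$

For Schwarzschild data, $\zeta=r$ and $\alpha=\sqrt{1-2M/r}$. This is the factor that Abrahams and Price found must multiply $K_{ij}$ in their extraction. Here it is supplied by the data, together with its nonlinear corrections.

On a time-symmetric slice, the normal derivative of the Weyl tensor is given by the curl of $E_{ij}$. This is the Cotton tensor, which vanishes because $\gamma_{ij}$ is conformally flat. Hence $T^a\Theta_a\Psi_0=T^a\Theta_a\Psi_4=0$. The first of Eqs. (37) gives $2\operatorname{Re}\varpi=e_1(\alpha)$, and symmetry under $\varphi\to-\varphi$ makes $\varpi$ real. The remaining Cauchy data are therefore exactly

$$
\partial_t\Psi_0=2e_1(\alpha)\,\Psi_0,\qquad \partial_t\Psi_4=-2e_1(\alpha)\,\Psi_4 . \tag{43}
$$

To see what these formulas give in the close limit, put $z=\coth\mu_0/(4\Sigma_1)$. Then $\kappa_\ell\le\kappa_2z^{\ell-2}$, and $z\to0$ as $\mu_0\to0$. On the shell, and on a slightly larger one, the data thus differ from Schwarzschild data by $O(\kappa_2)$ in every $C^j$ norm. The leading change in $F$ is $-4\kappa_2M^3P_2/(R+M/2)^3$, and (40)–(43) give

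$$
\Psi_4=-\frac{6\kappa_2M^3\sin^2\theta}{(R+M/2)^5}+o(\kappa_2),\qquad
\partial_t\Psi_4=-\frac{2M}{r^2}\Psi_4+o(\kappa_2), \tag{44}
$$

with $r=R(1+M/2R)^2$. The leading terms are the linearized close-limit data, whose Teukolsky evolution was studied in [25].

For small $\mu_0$, Cauchy stability gives (16), and the explicit formulas give $\delta=O(\kappa_2)$. If $b$ is the Schwarzschild metric in isotropic coordinates, then $\eta=O(\kappa_2)$ as well. With either this background or $g^{(0)}$, Eq. (23) shows that $p$ rounds give the nonlinear Misner spacetime on $D$ with error $O(\kappa_2^{p+1})$.

A Taylor expansion in $\kappa_2$ cannot give this accuracy. As $\mu_0\to0$, $\Sigma_1\sim|\ln\mu_0|/\mu_0$, and $\kappa_\ell$ is asymptotic to a positive constant times $|\ln\mu_0|^{-\ell-1}$. Thus $\kappa_4$ is of order $\kappa_2^{5/3}$, and the full data have no Taylor expansion in $\kappa_2$ beyond first order. The iteration (21), (22) uses only the size of the data, and is unaffected by how they depend on the separation.
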